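\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sU}{{\uparrow}}
\newcommand{\sD}{{\downarrow}}
\newcommand{\sR}{{\rightarrow}}
\newcommand{\sL}{{\leftarrow}}

\begin{document}
\title{Counting formulas for the singular rings of multi-Kerr--NUT solutions in general relativity}
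\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact formula is proven for the number of singular rings in the Kramer--Neugebauer superposition of $n$ sub-extreme Kerr--NUT fields, for every $n$. The rings are the zeros of a complex determinant which is not holomorphic in the Weyl coordinates. We show that they nevertheless carry positive multiplicities, and that they can be created only at the poles of the horizons or at infinity. Their number is the total signed area of $2n$ lattice paths, which are read off from a table of real determinants. This yields a cubic upper bound, sharp for $n=1,2$, and a sum rule over all branches of a solution. As an application we confirm the numerical observation of Neugebauer and Hennig that double-Kerr solutions in equilibrium always have singular rings. Unless such a solution degenerates at a pole or at infinity, it has one, two or three rings, and we determine which case occurs.
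\end{abstract}

\noindent keywords: Ernst equation, gravitational solitons, ring singularities, rational interpolation, black hole balance problem

\section{Introduction}\label{intro}

The stationary and axisymmetric vacuum Einstein equations reduce to the Ernst equation~\cite{Ernst}, which is integrable. Its $2n$-soliton solutions~\cite{BZ,Neu,KN} describe $n$ Kerr--NUT objects on a common axis, and their Ernst potential is a ratio of two determinants~\cite{Yam}. Their behaviour on the axis is a matter of finite algebra. Regularity away from the axis is harder to decide, because every zero of the denominator is a naked singularity in the shape of a ring.

This question arose prominently in the balance problem for two rotating black holes. The conditions for equilibrium of the double-Kerr--NUT solution can be solved explicitly~\cite{MR01,NH}. Neugebauer and Hennig~\cite{NH} proved that one of the two horizons then violates the inequality between area and angular momentum. Chru\'sciel, Eckstein, Nguyen and Szybka~\cite{CENS} deduced that these solutions are not $I^+$-regular black hole space-times. That argument is indirect and does not exhibit a singularity. On the basis of numerical examples it was suggested in~\cite[Sec.~5.2]{NH}, and again in~\cite[App.~A]{HN}, that every equilibrium solution has singular rings.

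Rings have been found analytically in cases where the equations can be solved by elimination. These include the Kerr solution of negative mass~\cite{Manko}, the $\delta=2$ Tomimatsu--Sato solution~\cite{KH}, and a branch of equilibria with two degenerate horizons~\cite{HN}. In the other direction, harmonic map methods give the existence of solutions with several horizons that are regular off the axis~\cite{Weinstein}. They do not tell whether given soliton parameters describe one of them. We know of no earlier count of the rings for general soliton parameters, even for $n=2$.

The obstacle is that the denominator contains $2n$ square roots and is not holomorphic. Its zeros come with both orientations, so its winding number does not count them. We split the zeros into two types and identify each type with the intersections of a surface and a locus of solvable interpolation problems. All these intersections have the same sign. They can therefore be counted on the boundary of the surface, which corresponds to the axis and to infinity. The result plays the same role for the Ernst potential as the Routh--Hurwitz table does for a polynomial.

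Subsection~\ref{subsec:setup} recalls the solutions. The main results are stated in Section~\ref{sec:main}: Theorem~\ref{thm:cons} is the conservation law and Theorem~\ref{thm:count} the counting formula. Section~\ref{sec:app} contains three examples, among them the equilibrium solutions in Theorem~\ref{thm:eq}. The main proofs are given in Section~\ref{sec:proofs}, and open questions in Section~\ref{sec:sum}. Appendix~\ref{app} contains the computations for the double-Kerr solution.

\subsection{Motivation: singular rings of soliton solutions}\label{subsec:setup}

In Weyl coordinates the metric reads
\begin{equation}
\dif s^2=f^{-1}\left[e^{2k}(\dif\rho^2+\dif z^2)+\rho^2\dif\phi^2\right]-f(\dif t+a\,\dif\phi)^2 .
\end{equation}
It is obtained by quadratures from a solution $\E$ of the Ernst equation
\begin{equation}
f\left(\E_{\rho\rho}+\rho^{-1}\E_\rho+\E_{zz}\right)=\E_\rho^2+\E_z^2,\qquad f=\re\E .
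\end{equation}
We write $\zeta=z+i\rho$ and denote the open upper half-plane by $\HH$. The parameters of the solution with $n$ sub-extreme constituents are real numbers $K_1<\dots<K_{2n}$ and phases $\alpha_j=e^{i\varphi_j}$. With $r_j=|\zeta-K_j|$, its potential is~\cite{Neu,KN,Yam}
\begin{equation}\label{KN}
\E=\frac{E_-}{E_+},\qquad
E_\pm(\zeta)=\det\left[\frac{\alpha_jr_j-\alpha_kr_k}{K_j-K_k}\pm1\right]_{\substack{j=1,3,\dots,2n-1\\ k=2,4,\dots,2n}} .
\end{equation}
The intervals $[K_{2j-1},K_{2j}]$ on the axis are the prospective horizons, and the $K_j$ are their poles.

As in~\cite{NH}, we call a zero of $E_+$ in $\HH$ a \emph{singular ring}, or a ring for short. Two known facts justify the name, although we do not need them in the proofs. First, if $\E$ is real analytic near a point of $\HH$ and $f\not\equiv0$, then the metric is smooth and Lorentzian there, even where $f=0$~\cite[Thm.~1.1]{CGMS}. Second, the coefficient $e^{2k}/f$ for~\eqref{KN} is a constant multiple of $|E_+|^2/(r_1\cdots r_{2n})$, see~\cite{MR98}. The rings are thus exactly the points of $\HH$ where the metric degenerates.

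At infinity we have $E_\pm=D|\zeta|^n+O(|\zeta|^{n-1})$ with $D=\det[(\alpha_j-\alpha_k)/(K_j-K_k)]$. We call the parameters \emph{admissible} if
\begin{equation}\label{adm}
D\neq0\qquad\text{and}\qquad E_+(K_j)\neq0\quad\text{for }j=1,\dots,2n .
\end{equation}
Then $\E\to1$ at infinity, and no zero of the denominator sits on a pole. Struts and NUT charges are allowed.

\section{Main results: Counting formulas for singular rings}\label{sec:main}

We first translate the equation $E_+=0$ into an interpolation problem. The conservation law and the counting formula are then stated in these terms.

\subsection{Rings and interpolation}

It is convenient to treat infinity as one more node. We fix $K_*>K_{2n}$ and set
\begin{equation}
\kappa_0=0,\qquad \kappa_j=\frac1{K_*-K_j},\qquad \omega=\frac1{K_*-\zeta}\in\HH,\qquad \varphi_0=0 ,
\end{equation}
so that $\kappa_0<\kappa_1<\dots<\kappa_{2n}$. For $\eps=\pm1$ we define a surface in $\R^{2n+1}$ by
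\begin{equation}
\Psi_\eps(\omega)=\varphi+\eps\,\vartheta(\omega),\qquad \vartheta_j(\omega)=\arg(\omega-\kappa_j)\in(0,\pi),\quad j=0,\dots,2n .
\end{equation}
For $J\subset\{0,\dots,2n\}$ and $\psi\in\R^{2n+1}$ we introduce the real vector space
\begin{equation}
V_d(J,\psi)=\left\{p\in\mathbb{C}[\kappa]:\ \deg p<d,\quad p(\kappa_j)\in e^{i\psi_j/2}\,\R\ \text{ for all }j\in J\right\}.
\end{equation}
If $|J|=2l$, then $V_l(J,\psi)\neq0$ is equivalent to the vanishing of the real determinant
\begin{equation}\label{T}
T_J(\psi)=\det\left[\kappa_j^{b}\cos\frac{\psi_j}2\ \Big|\ \kappa_j^{b}\sin\frac{\psi_j}2\right]_{j\in J,\ b=0,\dots,l-1}.
\end{equation}
For $J_l=\{0,\dots,2l\}$ the problem has one condition more, and we put
\begin{equation}
\CC_l=\{\psi:\ V_l(J_l,\psi)\neq0\},\qquad \CC_0=\emptyset .
\end{equation}
Adding the same number to all $\psi_j$ preserves $T_J$ and $\CC_l$. Finally, $\varphi^{(m)}$ denotes the vector $\varphi$ with $\pi$ added to all entries of index $j\geq m$, and $p^\#(\kappa)=\overline{p(\bar\kappa)}$.

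\begin{lemma}\label{lem:int}
A point $\zeta\in\HH$ is a ring if and only if $\Psi_\eps(\omega)\in\CC_n$ for some $\eps=\pm1$. The parameters are admissible if and only if
\begin{equation}\label{Z}
Z_j:=T_{J_n\setminus\{j\}}\big(\varphi^{(j+1)}\big)\neq0\qquad\text{for }j=0,\dots,2n .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard link between Loewner matrices and rational interpolation~\cite{AA}. The determinant $\det[(y_j-y_k)/(K_j-K_k)]$, with $j$ odd and $k$ even, vanishes if and only if there is a non-zero pair $(C,B)$ of polynomials of degree $<n$ with $C(K_j)=y_jB(K_j)$ at all $2n$ nodes. Indeed, a null vector $(b_k)$ corresponds to the numerators $B$ of $\sum_k b_k/(K-K_k)$ and $C$ of $\sum_k b_ky_k/(K-K_k)$.

For $E_+$ we take $y_j=\alpha_jr_j+K_j$ and put $A=C-KB$. The conditions become
\begin{equation}\label{AB}
A(K_j)=\alpha_jr_jB(K_j),\qquad \deg B<n,\qquad \deg(A+KB)<n .
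\end{equation}
The polynomial $AA^\#-(\zeta-K)(\bar\zeta-K)BB^\#$ then has degree $<2n$ and vanishes at the $2n$ nodes, so it is zero. Hence $A=(\bar\zeta-K)A_1$ or $A=(\zeta-K)A_1$. We label these cases by $\eps=1$ and $\eps=-1$. With $\theta_j=\arg(\zeta-K_j)$, condition~\eqref{AB} says that $A_1(K_j)=e^{i(\varphi_j+\eps\theta_j)}B(K_j)$ and that $A_1$ and $B$ have the same coefficient of $K^{n-1}$.

Now let $P(\kappa)=e^{i\eps\vartheta_0}\kappa^{n-1}A_1(K_*-1/\kappa)$ and $Q(\kappa)=\kappa^{n-1}B(K_*-1/\kappa)$. Since $\vartheta_j\equiv\theta_j+\vartheta_0$ modulo $2\pi$, the conditions are equivalent to
\begin{equation}
P(\kappa_j)=e^{i\psi_j}Q(\kappa_j),\qquad j=0,\dots,2n,\qquad \psi=\Psi_\eps(\omega).
\end{equation}
The space of solutions is preserved by the antilinear involution $(P,Q)\mapsto(Q^\#,P^\#)$. It is therefore non-zero exactly if it contains a non-zero pair $(p,p^\#)$, that is, if $V_n(J_n,\psi)\neq0$. All steps can be reversed, which proves the first claim.

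At $\zeta=K_j$, condition~\eqref{AB} gives $A=(K_j-K)A_1$ directly. The same computation applies without the node $j$, with $\theta_i=0$ for $i<j$ and $\theta_i=\pi$ for $i>j$. Thus $E_+(K_j)=0$ if and only if $Z_j=0$. For $D$ we take $y_j=\alpha_j$, and there is no condition at $\kappa_0$. Thus $D=0$ if and only if $Z_0=0$.
\end{proof}

We say that a ring has \emph{type} $\eps$ if $\Psi_\eps(\omega)\in\CC_n$.

\begin{theorem}[Conservation of rings]\label{thm:cons}\
\begin{enumerate}
\item Every potential~\eqref{KN} has finitely many rings. Each ring of type $\eps$ has a multiplicity $m\geq1$: a sufficiently small disc around it contains exactly $m$ rings of type $\eps$ for almost all nearby parameters.
\item For any $K_1,\dots,K_{2n}$ and almost all $\varphi$, every ring has only one type and has multiplicity one.
\item The number $N^\eps$ of rings of type $\eps$, counted with multiplicity, is locally constant on the set of admissible parameters.
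\end{enumerate}
\end{theorem}

The proof is given in Subsection~\ref{proof:cons}. We write $N=N^++N^-$. As all multiplicities are positive, a solution is free of rings if and only if $N=0$.

\subsection{Lattice paths and the number of rings}

For $l=1,\dots,n$ let $J_l^x=J_l\setminus\{2l\}$ and $J_l^y=J_l\setminus\{2l-1\}$. The \emph{table of level $l$} consists of the determinants
\begin{equation}\label{table}
X_m=T_{J_l^x}\big(\varphi^{(m)}\big),\qquad Y_m=T_{J_l^y}\big(\varphi^{(m)}\big),\qquad m=0,\dots,2l+1,
\end{equation}
and of the ratios $\xi_j=X_{j+1}/X_j$ for $j\in J_l^x$ and $\eta_j=Y_{j+1}/Y_j$ for $j\in J_l^y$. It is \emph{non-singular} if no entry~\eqref{table} vanishes and $\xi_j\neq\eta_j$ for $j\leq2l-2$. We also need the signs
\begin{equation}\label{signs}
s_j=t_j=(-1)^{j+1}\quad(j\leq2l-2),\qquad s_{2l-1}=t_{2l}=1,\qquad s_{2l}=t_{2l-1}=0 .
\end{equation}

\begin{definition}[Paths of level $l$]\label{def:path}
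For a non-singular table, the path $\gamma_l^\eps$ in $\Z^2$ is built as follows. Go through $j=2l,2l-1,\dots,0$ in this order.
\begin{itemize}
\item If $j\in J_l^x$ and $\eps\xi_j<0$, make the horizontal step $(\eps s_j,0)$.
\item If $j\in J_l^y$ and $\eps\eta_j<0$, make the vertical step $(0,\eps t_j)$.
\item If both steps occur, the horizontal one comes first exactly when $|\xi_j|<|\eta_j|$.
\end{itemize}
The area of a closed path is $\mathcal A(\gamma)=\oint_\gamma y\,\dif x$, so that a clockwise unit square has area $1$.
\end{definition}

\begin{theorem}[Number of rings]\label{thm:count}
If the tables of all levels are non-singular, then the parameters are admissible, the paths $\gamma_l^\eps$ are closed, and
\begin{equation}\label{main}
N^\eps=\sum_{l=1}^n\mathcal A(\gamma_l^\eps),\qquad \eps=\pm1 .
\end{equation}
For any $K_1,\dots,K_{2n}$, the hypothesis holds on an open set of $\varphi$ of full measure.
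\end{theorem}

This theorem is proven in Subsection~\ref{proof:count}. By Theorem~\ref{thm:cons}, it also determines $N^\eps$ for admissible parameters with a singular table: one applies~\eqref{main} after an arbitrarily small generic change of $\varphi$.

\begin{corollary}[Upper bound]\label{cor:bound}
For all parameters we have $N\leq\sum_{l=1}^nl\lceil l/2\rceil$. In particular, a double-Kerr--NUT solution has at most three rings.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cons}.1, a small generic perturbation does not decrease $N$, so we may use~\eqref{main}. The $2l$ possible vertical steps of $\gamma_l^\eps$ alternate cyclically in sign. If the path has height $h$, then its ascent and its descent each extend over at least $2h-1$ of them. Hence $h\leq\lceil l/2\rceil$. If the path has $a_\eps$ steps to the right and $a_\eps$ to the left, its area is at most $a_\eps h$. Each of the $2l$ ratios $\xi_j$ gives a step for exactly one $\eps$, so $a_++a_-=l$.
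\end{proof}

Theorem~\ref{thm:eq} shows that three rings do occur. Next, replacing $\alpha_j$ by $-\alpha_j$ amounts to changing the sign of the square root $r_j$. The total number of rings on all $4^n$ branches does not depend on the parameters.

\begin{corollary}[Sum rule]\label{cor:sum}
If all $4^n$ choices $(\pm\alpha_1,\dots,\pm\alpha_{2n})$ are admissible, then
\begin{equation}
\sum_{\pm}N(\pm\alpha_1,\dots,\pm\alpha_{2n})=n\,4^{n-1}.
\end{equation}
For independent, uniformly distributed phases, the expected number of rings is therefore $n/4$.
\end{corollary}

The proof is given in Subsection~\ref{proof:sum}.

\section{Application to black hole configurations}\label{sec:app}

\subsection{Example: the Kerr--NUT solution}\label{subsec:kerr}

For $n=1$, the set $\CC_1$ consists of those $\psi$ whose three entries agree modulo $2\pi$. The pair $(\theta_1,\theta_2)$ takes every value in the triangle $0<\theta_1<\theta_2<\pi$ once. With $\varphi_j\in(-\pi,\pi]$, there is thus a ring of type $\eps$ exactly when
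\begin{equation}\label{kerr}
0<-\eps\varphi_1<-\eps\varphi_2<\pi .
\end{equation}
Definition~\ref{def:path} gives the path $\sU\sR\sD\sL$ for $\eps=1$ and $\sD\sL\sU\sR$ for $\eps=-1$. Both have area $1$, as they should.

\subsection{Example: deformations of the Israel--Khan solution}

The choice $\alpha_j=(-1)^j$ gives $n$ collinear Schwarzschild black holes~\cite{IK}. With $u_j=r_j+z-K_j$, the entries of $E_+$ become $2u_j/(u_j-u_k)$. The $u_j$ are positive and distinct in $\HH$, so this Cauchy determinant has no zero there.

The parameters are also admissible. In each $Z_j$, the $2n$ lines $e^{i\psi_i/2}\R$ are alternately the real and the imaginary axis. The real and imaginary parts of $p$ then have $n$ zeros each, which forces $p=0$.

By Theorem~\ref{thm:cons}, every solution that can be joined to this one within the set~\eqref{adm} is free of rings. No smallness of the angular momenta and no large separation is needed.

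\subsection{Example: two Kerr objects in equilibrium}\label{subsec:eq}

Let $n=2$ and $K_{jk}=K_j-K_k$. The solutions without struts and NUT charges are given in~\cite[Eq.~(47)]{NH}, following~\cite{MR01}. The poles are numbered there in decreasing order. In our numbering, put
\begin{equation}
w=\sqrt{\frac{K_{41}K_{31}}{K_{42}K_{32}}}>1,\qquad v=\sqrt{\frac{K_{32}K_{31}}{K_{42}K_{41}}}<1 .
\end{equation}
With $\alpha=e^{i\tau}$ and $\sigma=\pm1$, the phases are
\begin{equation}\label{family}
\alpha_1=\frac{\alpha^2-w\alpha}{1-w\alpha},\quad
\alpha_2=\frac{w\alpha^2-\alpha}{w-\alpha},\quad
\alpha_3=\frac{\alpha^2+i\sigma v\alpha}{1-i\sigma v\alpha},\quad
\alpha_4=\frac{v\alpha^2+i\sigma\alpha}{v-i\sigma\alpha}.
\end{equation}
The substitution $(\tau,\sigma)\to(-\tau,-\sigma)$ conjugates $E_+$, so it suffices to treat $\sigma=1$. We abbreviate
\begin{equation}
c=\cos\tau,\qquad s=\sin\tau,\qquad G=1+cs+\frac{v+v^{-1}}2\,s-\frac{w+w^{-1}}2\,c .
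\end{equation}

\begin{theorem}[Rings of the equilibrium solutions]\label{thm:eq}
Let $\sigma=1$. For any $K_1<\dots<K_4$, the parameters~\eqref{family} are admissible except at ten values of $\tau$. At the two zeros of $G$ we have $D=0$. At the eight zeros of $cs(c+s+v)(c+s-w^{-1})$, the denominator $E_+$ vanishes at both poles of one horizon. For every other $\tau$,
\begin{equation}\label{123}
N=\begin{cases}
2,&G<0,\\
3,&c<0<s,\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
In particular, every admissible equilibrium solution has a singular ring.
\end{theorem}

\begin{proof}
Up to non-zero factors, Appendix~\ref{app} gives
\begin{equation}\label{walls}
Z_0=G,\qquad Z_1=Z_2=c\,(c+s-w^{-1}),\qquad Z_3=Z_4=s\,(c+s+v).
\end{equation}
The function $G$ is positive on the closed second quadrant and negative on the closed fourth quadrant. It has exactly one zero in each of the other two, since $G/c$ is strictly monotone in the first quadrant and $G/s$ in the third. The function $c+s$ runs monotonically through $(-1,1)$ in the open second and fourth quadrants, and has modulus at least $1$ elsewhere.

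The ten exceptional values of $\tau$ are therefore distinct and depend continuously on $(w,v)$. The pair $(w,v)$ ranges over $(1,\infty)\times(0,1)$ and fixes the $K_j$ up to translation and scaling. So the admissible part of the family has ten connected components, and each of them meets $(w,v)=(2,\frac12)$. There the exceptional values are, in degrees and to one decimal,
\[
0,\quad 6.2,\quad 90,\quad 114.3,\quad 155.7,\quad 180,\quad 263.8,\quad 270,\quad 294.3,\quad 335.7 .
\]
By Theorem~\ref{thm:cons}.3, it is enough to evaluate~\eqref{main} at one point of each of the ten arcs. This is done in Table~\ref{tab} and gives~\eqref{123}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Geometry of the interpolation loci}\label{proof:geo}

Let $\Pi_J(\kappa)=\prod_{j\in J}(\kappa-\kappa_j)$. For any polynomial $g$ of degree at most $|J|-2$, partial fractions give
\begin{equation}\label{pf}
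\sum_{j\in J}\frac{g(\kappa_j)}{\Pi_J'(\kappa_j)}=0,\qquad
\sum_{j\in J}\frac{g(\kappa_j)}{\Pi_J'(\kappa_j)(\omega-\kappa_j)}=\frac{g(\omega)}{\Pi_J(\omega)} .
\end{equation}
For a complex polynomial $p$ and a real polynomial $u$ we define the one-form
\begin{equation}
\Lambda_{J,p}[u]=\sum_{j\in J}\frac{u(\kappa_j)\,|p(\kappa_j)|^2}{\Pi_J'(\kappa_j)}\,\dif\psi_j .
\end{equation}

\begin{lemma}\label{lem:geo}\
\begin{enumerate}
\item If $p,q\in V_l(J,\psi)$ are non-zero and $|J|\geq2l-1$, then $p=Ap_0$ and $q=Bp_0$ with coprime real polynomials $A,B$ and with $p_0\in V_l(J,\psi)$. If $p$ and $q$ are linearly independent over $\R$, then $p_0\in V_{l-1}(J,\psi)$.
\item The set $\{\psi:V_d(J,\psi)\neq0\}$ has codimension at least $|J|-2d+1$.
\item Let $|J|=2l+e$ with $e\in\{0,1\}$, and let $V_l(J,\psi)=\R p$ with $p\neq0$. Near $\psi$, the set $\{V_l(J,\cdot)\neq0\}$ is a submanifold of codimension $e+1$. Its conormal space at $\psi$ consists of the forms $\Lambda_{J,p}[u]$ with $\deg u\leq e$.
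\end{enumerate}
\end{lemma}

\begin{proof}
1. The polynomial $p^\#q-pq^\#$ has degree at most $2l-2$ and vanishes at all nodes of $J$, so it is zero. Thus $q/p$ is a real rational function $B/A$ in lowest terms, and we set $p_0=p/A$. At each node $A$ or $B$ is non-zero, so $p_0$ satisfies the condition there. If $p,q$ are independent, then $A$ or $B$ is not constant.

2. Up to real multiples, the polynomials of degree $<d$ that vanish at exactly $k$ given nodes form a family of dimension $2d-1-2k$. Such a polynomial leaves $k$ of the angles $\psi_j$, $j\in J$, free and fixes the others modulo $2\pi$. The total dimension in $\R^J$ is at most $2d-1$.

3. Consider the real linear map $M(\psi):q\mapsto(\im[e^{-i\psi_j/2}q(\kappa_j)])_{j\in J}$ on polynomials of degree $<l$. Its kernel is $\R p$, so its cokernel has dimension $e+1$. Let $c_j=e^{-i\psi_j/2}p(\kappa_j)\in\R$. Since $c_j(Mq)_j=\im(p^\#q)(\kappa_j)$, the first identity in~\eqref{pf} shows that the covectors
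\[
\big(u(\kappa_j)\,c_j/\Pi_J'(\kappa_j)\big)_{j\in J},\qquad \deg u\leq e,
\]
annihilate the image of $M$. Paired with $(\dif M)p=(-\frac12c_j\dif\psi_j)_{j\in J}$, they give $-\frac12\Lambda_{J,p}[u]$. This form is non-zero for $u\neq0$, because $upp^\#$ has degree at most $|J|-2$. Hence these covectors span the annihilator of the image. Near $\psi$, the locus is cut out by the $e+1$ entries of a Schur complement of $M$. Their differentials span the same space as the pairings just computed, so they are independent.
\end{proof}

Let $\Ss_l^x$ and $\Ss_l^y$ be the zero sets of $T_{J_l^x}$ and $T_{J_l^y}$. Where the kernel is one-dimensional they are smooth hypersurfaces, and we coorient them by the forms $\Lambda_{J_l^x,p}[1]$ and $\Lambda_{J_l^y,p}[1]$. This is an instance of Arnold's coorientation of the Maslov cycle~\cite{Arnold}. Note that
\begin{equation}\label{sgn}
\sgn\Pi'_{J_l^x}(\kappa_j)=s_j\quad(j\in J_l^x),\qquad \sgn\Pi'_{J_l^y}(\kappa_j)=t_j\quad(j\in J_l^y).
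\end{equation}
We call the points with a larger kernel \emph{singular}. By parts 1 and 2 of the lemma, they lie in $\CC_{l-1}$ and form a set of codimension at least three. Moreover,
\begin{equation}\label{cap}
\Ss_l^x\cap\Ss_l^y=\CC_l\cup\CC_{l-1}.
\end{equation}
To see this, take non-zero $p\in V_l(J_l^x,\psi)$ and $q\in V_l(J_l^y,\psi)$. If they are proportional over $\R$, then $\psi\in\CC_l$. Otherwise part 1, applied to $J_{l-1}$, gives $\psi\in\CC_{l-1}$. Conversely, $\CC_l$ clearly lies in both hypersurfaces. If $p_0\in V_{l-1}(J_{l-1},\psi)$, then
\begin{equation}\label{lift}
(\kappa-\kappa_{2l-1})\,p_0\in V_l(J_l^x,\psi),\qquad(\kappa-\kappa_{2l})\,p_0\in V_l(J_l^y,\psi).
\end{equation}

The special form of the surface enters through $\dif\vartheta_j=\im[\dif\omega/(\omega-\kappa_j)]$. For $\deg p<l$ and $\deg u\leq1$, the second identity in~\eqref{pf} gives
\begin{equation}\label{pull}
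\vartheta^*\Lambda_{J_l,p}[u]=\im\big[u(\omega)\,h_p(\omega)\,\dif\omega\big],\qquad h_p(\omega)=\frac{p(\omega)p^\#(\omega)}{\Pi_{J_l}(\omega)} .
\end{equation}
With the area form $\dif^2\omega$, it follows for real $a,b$ that
\begin{equation}\label{wedge}
\Psi_\eps^*\big(\Lambda_{J_l,p}[\kappa-a]\wedge\Lambda_{J_l,p}[\kappa-b]\big)=(a-b)\,(\im\omega)\,|h_p(\omega)|^2\,\dif^2\omega .
\end{equation}
This is the positivity on which all our results rest. In particular, where $V_l(J_l,\Psi_\eps(\omega))=\R p$, the surface is transversal to $\CC_l$ if and only if $h_p(\omega)\neq0$.

\subsection{Proof of Theorem~\ref{thm:cons}}\label{proof:cons}

We fix $\eps$ and call the points of $\Psi_\eps^{-1}(\CC_l)$ the rings of level $l$. Those of level $n$ are the rings of type $\eps$.

\paragraph{Finiteness.}
The rings of level $l$ form a semialgebraic set. Suppose that it is infinite. Then it contains an analytic arc $\omega(t)$ with $\dot\omega\neq0$. After shrinking the arc, we can choose non-zero $p_t\in V_l(J_l,\Psi_\eps(\omega(t)))$ depending analytically on $t$, with constant orders of vanishing $a$ at $\omega(t)$ and $b$ at $\bar\omega(t)$. Write
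\[
p_t=(\omega-\kappa)^a(\bar\omega-\kappa)^bq_t,\qquad\text{so that } h_{q_t}(\omega)\neq0 .
\]
Then $q_t\in V_l(J_l,\psi)$ for $\psi=\varphi+(\eps-2a+2b)\vartheta$. Differentiating $\im[e^{-i\psi_j/2}q_t(\kappa_j)]=0$ gives
\begin{equation}
|q_t(\kappa_j)|^2\,\dot\psi_j=2\im(q_t^\#\dot q_t)(\kappa_j).
\end{equation}
We multiply by $u(\kappa_j)/\Pi_{J_l}'(\kappa_j)$ and sum over $j$. By~\eqref{pf} and~\eqref{pull},
\begin{equation}
(\eps-2a+2b)\,\im\big[u(\omega)h_{q_t}(\omega)\dot\omega\big]=0\qquad\text{for }u=1\text{ and }u=\kappa .
\end{equation}
The prefactor is odd and $\omega$ is not real. Hence $h_{q_t}(\omega)\dot\omega=0$, which is a contradiction.

\paragraph{Counting in a disc.}
We call the parameters \emph{transversal} if, for both $\eps$ and all $l$, the map $\Psi_\eps$ avoids the singular points of $\Ss_l^x$ and $\Ss_l^y$ and is transversal to $\Ss_l^x$, $\Ss_l^y$ and $\CC_l$. Here $\CC_l$ is smooth away from those singular points, because $V_l(J_l,\psi)\subset V_l(J_l^x,\psi)$. A change of $\varphi$ translates the surface. By Sard's theorem and the bound on the codimension, almost every $\varphi$ is therefore transversal. The normalisation $\varphi_0=0$ is harmless, as all loci are invariant under common shifts.

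Assume transversality, and let $U\subset\HH$ be a closed topological disc whose boundary contains no ring of any level. The preimages of $\Ss_l^x$ and $\Ss_l^y$ are smooth cooriented curves. After a small deformation, $\partial U$ is transversal to them. As $U$ is simply connected, there are integer-valued step functions $x$ and $y$ on $U$ that increase by one across the respective curves in the positive direction. Along $\partial U$, traversed clockwise, the pair $(x,y)$ describes a closed lattice path $\gamma_l(\partial U)$. After smoothing the steps, Stokes' theorem gives $\mathcal A(\gamma_l(\partial U))=\int_U\dif x\wedge\dif y$. This is the signed number of crossings of the two families of curves.

By~\eqref{cap}, the crossings are the rings of levels $l$ and $l-1$. No point has both levels, since the two polynomials in~\eqref{lift} would then be proportional. At a ring of level $l$ with kernel $\R p$, the coorientations of $\Ss_l^x$ and $\Ss_l^y$ are
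\[
\Lambda_{J_l,p}[\kappa-\kappa_{2l}]\qquad\text{and}\qquad\Lambda_{J_l,p}[\kappa-\kappa_{2l-1}] .
\]
By~\eqref{wedge}, this crossing is positive. At a ring of level $l-1$ with kernel $\R p_0$, equation~\eqref{lift} shows that they are
\[
\Lambda_{J_{l-1},p_0}[\kappa-\kappa_{2l-1}]\qquad\text{and}\qquad\Lambda_{J_{l-1},p_0}[\kappa-\kappa_{2l}] .
\]
The two nodes are interchanged, so this crossing is negative. If $\nu_l(U)$ is the number of rings of level $l$ in $U$, we obtain
\begin{equation}\label{tele}
\mathcal A(\gamma_l(\partial U))=\nu_l(U)-\nu_{l-1}(U),\qquad\text{hence}\qquad \nu_n(U)=\sum_{l=1}^n\mathcal A(\gamma_l(\partial U)).
\end{equation}

\paragraph{Multiplicities.}
Outside $\CC_l\cup\CC_{l-1}$, the sets $\Ss_l^x$ and $\Ss_l^y$ are disjoint, smooth and cooriented, and they depend smoothly on the nodes. Under a generic homotopy of a loop in this complement, its lattice path changes only by the insertion or removal of two consecutive opposite steps. The area is unchanged.

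Now take arbitrary parameters and a disc $U$ whose boundary contains no ring of any level. Such discs exist by finiteness, and the property persists for nearby parameters. By~\eqref{tele}, $\nu_n(U)$ takes the same value for all nearby transversal parameters. For a small disc around a ring, this value is the multiplicity $m$.

To see that $m\geq1$, let $\omega$ be the ring, $\psi=\Psi_\eps(\omega)$ and $0\neq p\in V_n(J_n,\psi)$. As $p$ vanishes at no more than $n-1$ nodes, we can add a small polynomial with any prescribed arguments at these nodes. So there is a non-empty open set of polynomials $q$ of degree $<n$ for which all $q(\kappa_j)$ are non-zero and $\psi_j'=2\arg q(\kappa_j)$ is as close to $\psi_j$ modulo $2\pi$ as we wish.

We choose such a $q$ of degree exactly $n-1$, coprime to $q^\#$, and with $h_q(\omega)\neq0$. By Lemma~\ref{lem:geo}.1, $V_n(J_n,\psi')=\R q$. For the phases $\psi'-\eps\vartheta(\omega)$, the surface thus meets $\CC_n$ transversally at $\omega$. This intersection persists on an open set of phases, which contains transversal ones. Hence $m\geq1$, and part 1 follows.

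For transversal parameters, all multiplicities equal one. Suppose that $\omega$ is a ring of both types, with polynomials $p$ for $\eps=1$ and $q$ for $\eps=-1$. Then $(\omega-\kappa)\,q\,p^\#$ has degree $<2n$ and is real at $2n+1$ nodes. It is therefore a real polynomial, and it vanishes at $\bar\omega$ too. This gives $h_q(\omega)=0$ or $h_p(\omega)=0$, contrary to transversality. Part 2 follows.

\paragraph{Conservation.}
Suppose that $\omega$ leaves every compact subset of $\HH$, while the parameters converge. Every limit point of $\Psi_\eps(\omega)$ is then a common shift of $\varphi$, or lies on one of the \emph{edges}
\begin{equation}\label{edge}
\psi_i=\varphi_i\ \ (i<j),\qquad \psi_j=\varphi_j+\eps t,\qquad \psi_i=\varphi_i+\eps\pi\ \ (i>j),\qquad 0\leq t\leq\pi .
\end{equation}
On the edge $j$ we have $T_{J_n\setminus\{j\}}=\pm Z_j$. For admissible parameters, the edges therefore miss the closed set $\CC_n$. So does $\varphi$, which lies on the edge $2n$. Conversely, if $Z_j=0$, then one of the two edges $j$ meets $\CC_n$, because together they realise every line at $\kappa_j$.

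For all parameters near admissible ones, the rings thus stay in a fixed disc $U$ as above. By the definition of the multiplicities, $N^\eps$ is the value of $\nu_n(U)$ at nearby transversal parameters. This value is locally constant, which proves part 3. \qed

\subsection{Proof of Theorem~\ref{thm:count}}\label{proof:count}

We use polar coordinates at each $\kappa_j$ and at infinity. This compactifies $\HH$ to a closed disc with corners, to which $\Psi_\eps$ extends smoothly. The map is constant on the real intervals between the nodes. Traversed clockwise, the boundary runs through the edges~\eqref{edge} in the order $j=2n,\dots,0$. It returns along a common shift, on which the determinants are constant.

A determinant is linear in each row. On the edge $j\in J_l^x$ we therefore have
\begin{equation}\label{onedge}
T_{J_l^x}=\pm\left(X_{j+1}\cos\frac t2+\eps X_j\sin\frac t2\right),
\end{equation}
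while $T_{J_l^x}$ is a non-zero constant on the other edges. The function~\eqref{onedge} has a zero exactly if $\eps\xi_j<0$. That zero is simple and lies at $\tan(t/2)=|\xi_j|$. At a simple zero of the determinant the kernel is one-dimensional, and by~\eqref{sgn} the crossing has the sign $\eps s_j$. The same holds for $T_{J_l^y}$, with $\eta_j$ and $t_j$.

Since $\xi_j\neq\eta_j$, the boundary misses $\Ss_l^x\cap\Ss_l^y$. For $l=n$ this gives admissibility, by the last paragraph of Subsection~\ref{proof:cons}. The sequence of crossings along the boundary is precisely the path $\gamma_l^\eps$.

For transversal parameters, the argument for~\eqref{tele} applies to the whole compactified disc. It shows that the paths are closed and that~\eqref{main} holds. The paths are locally constant on the open set of non-singular tables, and so is $N^\eps$ by Theorem~\ref{thm:cons}. Transversality can therefore be dropped.

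Finally, a table is singular only if a vertex $\varphi^{(m)}$ lies in $\Ss_l^x\cup\Ss_l^y$, or if an edge meets $\CC_l\cup\CC_{l-1}$. By Lemma~\ref{lem:geo}.2, these sets have codimension at least one and two, respectively. Thus almost no $\varphi$ gives a singular table. \qed

\subsection{Proof of Corollary~\ref{cor:sum}}\label{proof:sum}

By Theorem~\ref{thm:cons}.3, we may assume that the tables of all branches are non-singular. Fix $l$. We show that $\mathcal A(\gamma_l^+)+\mathcal A(\gamma_l^-)$ has mean $1/4$ over the $2^{2l+1}$ base points in $\varphi+\pi\{0,1\}^{J_l}$. Allowing the shift of $\varphi_0$ does not change the mean, by invariance under common shifts.

Consider the cubic grid with vertices $\varphi+\pi\Z^{J_l}$. Counting the signed crossings with $\Ss_l^y$ defines a step function $y$ on its edges. It is single-valued, because every loop bounds a disc that avoids the singular points. By~\eqref{onedge}, an increase of $\psi_k$ by $2\pi$ changes $y$ by $t_k$. Hence
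\[
y(\psi)=\frac1{2\pi}\sum_kt_k\psi_k+y_{\rm per}(\psi),
\]
where $y_{\rm per}$ is $2\pi$-periodic in each variable.

Modulo $2\pi$, the grid has $2^{2l+1}$ edges in each direction $j$. Each is traversed once forwards by a path with $\eps=1$, and once backwards by a path with $\eps=-1$. The contributions of $y_{\rm per}$ to the sum of all $\oint y\,\dif x$ thus cancel. As the paths are closed, the linear part can be measured from the base point of each path.

For $j\in J_l^x$, exactly half of the edges in direction $j$ cross $\Ss_l^x$. A crossing at distance $t$ from the lower end of its edge contributes
\[
\frac{s_j}{2\pi}\Big(\pi\sum_{k>j}t_k+t\,t_j\Big)+\frac{s_j}{2\pi}\Big(\pi\sum_{k>j}t_k+(\pi-t)\,t_j\Big)=s_j\Big(\sum_{k>j}t_k+\frac{t_j}2\Big).
\]
By~\eqref{signs}, this equals $s_j/2$ for $j\leq2l-2$ and $1$ for $j=2l-1$. The sum over $j$ is $1/2$. The total is therefore $2^{2l}/2$, and the mean is $1/4$. Summing over $l$ completes the proof. \qed

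\section{Summary and open questions}\label{sec:sum}

The singular rings of the multi-Kerr--NUT solutions with real, distinct poles have been counted exactly. For admissible parameters, regularity in the whole open half-plane is decided by finitely many inequalities between determinants. For two objects in equilibrium, the count confirms the observation of~\cite{NH,HN} and gives the number of rings. We make no claim about rings off the axis at the ten values of $\tau$ where these solutions already degenerate at a pole or at infinity.

Several questions remain. We do not know the maximal number of rings for $n\geq3$, nor whether it grows faster than quadratically. For hyperextreme constituents the poles form complex conjugate pairs, and the half-plane acquires branch cuts which our argument does not cover. It would also be interesting to extend~\eqref{wedge} to Einstein--Maxwell solitons, and to evaluate~\eqref{main} on the equilibrium configurations of three or more objects.

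\appendix
\section{Determinants for the equilibrium solutions}\label{app}

Let $\sigma=1$. The phases~\eqref{family} are $\alpha_j=L_j/\bar L_j$, so the lines $e^{i\varphi_j/2}\R$ are spanned by
\begin{equation}
L_0=1,\qquad L_1=w-\alpha,\qquad L_2=w\alpha-1,\qquad L_3=\alpha+iv,\qquad L_4=v\alpha+i .
\end{equation}
Adding $\pi$ to $\varphi_j$ replaces $L_j$ by $iL_j$. Up to a common positive factor,
\begin{equation}
\begin{gathered}
K_{21}=v(w^2-1),\qquad K_{32}=v(1+wv),\qquad K_{43}=w(1-v^2),\\
K_{31}=wv(w+v),\qquad K_{42}=w+v,\qquad K_{41}=w(1+wv).
\end{gathered}
\end{equation}
Write $[jk]=\im(\bar L_jL_k)$. Expanding the $4\times4$ determinant~\eqref{T} gives
\begin{equation}\label{br}
\begin{aligned}
T_{\{0,i,j,k\}}&\propto[ij][0k]K_{ki}-[ik][0j]K_{ji},\\
T_{\{1,2,3,4\}}&\propto[12][34]K_{41}K_{32}-[14][23]K_{21}K_{43}.
\end{aligned}
\end{equation}
The omitted factors are non-zero and do not change under $L_j\to iL_j$. We need the products
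\begin{equation}
\begin{aligned}
\bar L_1L_2&=(w^2+1)c-2w+i(w^2-1)s,&\qquad[23]&=wvc-v-s,\\
\bar L_1L_3&=wc-vs-1+i(wv+ws-vc),&[34]&=(1-v^2)c,\\
\bar L_1L_4&=wvc-v-s+i(wvs+w-c).
\end{aligned}
\end{equation}
We insert them into~\eqref{br}, with $(i,j)=(1,2)$ for $Z_3,Z_4$ and $(i,j)=(3,4)$ for $Z_1,Z_2$. This yields
\begin{equation}
\begin{aligned}
Z_4,\ Z_3&\propto wv(w^2-1)\,s\,(c+s+v),&\qquad Z_2&\propto wv(1-v^2)\,c\,(wc+ws-1),\\
Z_1&\propto-v(1-v^2)\,c\,(wc+ws-1),& Z_0&\propto2w^2v^2(w^2-1)(1-v^2)\,G ,
\end{aligned}
\end{equation}
which is~\eqref{walls}.

The contribution $N_1$ of level $1$ follows from~\eqref{kerr}. For $s>0$ we have $-\pi/2<\arg L_1<0$, $\im L_2>0$ and $[12]>0$. Hence $N_1=1$ if $c<1/w$, and $N_1=0$ if $c>1/w$. The case $s<0$ follows by conjugation.

For level $2$ and $(w,v)=(2,\frac12)$, formula~\eqref{br} gives, up to one constant in each column,
\begin{equation}\label{entries}
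\begin{aligned}
X_0=X_4=X_5&=3s\,(c+s+\tfrac12),&\qquad Y_0=Y_5&=3s\,(c+s+2),\\
X_3&=3s\,(c+s+2),&Y_3=Y_4&=3s\,(c+s+\tfrac12),\\
X_2&=13c^2-8c-3+\tfrac32s(2c-1),&Y_2&=7c^2-5c-\tfrac34+\tfrac32s(2c-1),\\
X_1&=3\,(cs+c^2-\tfrac52c+2s+1),&Y_1&=3\,(cs+c^2-\tfrac52c+\tfrac12s+1).
\end{aligned}
\end{equation}
The ratios $\eta_4$ and $\xi_3$ have the sign of $c+s+\frac12$. Table~\ref{tab} lists this sign, the other ratios and the resulting paths, at one point of each of the ten arcs.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|c|rr|rr|rr|c|c|c|c}
$\tau$&sign&$\xi_2$&$\eta_2$&$\xi_1$&$\eta_1$&$\xi_0$&$\eta_0$&$\gamma_2^+$&$\gamma_2^-$&$N_1$&$N$\\ \hline
$3^\circ$&$+$&$0.233$&$0.185$&$-2.00$&$-1.04$&$-4.22$&$-2.64$&$\sU\sR\sD\sL$&$\sD\sL\sU\sR$&0&2\\
$45^\circ$&$+$&$-4.22$&$-11.7$&$-0.348$&$-0.197$&$1.22$&$0.243$&$\sL\sD\sU\sR$&$\sD\sL\sU\sR$&0&1\\
$100^\circ$&$+$&$-2.59$&$-2.33$&$-0.328$&$-0.310$&$2.53$&$0.645$&$\sD\sL\sU\sR$&$\sD\sL\sU\sR$&1&3\\
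$135^\circ$&$+$&$0.643$&$0.285$&$0.526$&$0.398$&$11.8$&$2.21$&empty&$(\sD\sL\sU\sR)^2$&1&3\\
$170^\circ$&$-$&$0.0371$&$-0.0159$&$1.21$&$0.781$&$-85.3$&$21.1$&$\sU\sR\sD\sL$&$\sR\sD\sL\sU$&1&3\\
$225^\circ$&$-$&$-0.106$&$0.219$&$1.66$&$0.864$&$3.64$&$-8.24$&$\sU\sR\sL\sD$&$\sU\sD\sL\sR$&1&1\\
$267^\circ$&$-$&$3.19$&$1.39$&$0.366$&$0.576$&$-1.47$&$-0.724$&$\sU\sR\sD\sL$&$\sU\sR\sL\sD$&1&2\\
$280^\circ$&$-$&$1.16$&$-2.08$&$0.655$&$2.19$&$-5.04$&$0.0576$&$\sU\sR\sD\sL$&$\sR\sL\sD\sU$&1&2\\
$315^\circ$&$+$&$1.63$&$0.866$&$0.397$&$0.364$&$6.17$&$0.793$&empty&$(\sD\sL\sU\sR)^2$&0&2\\
$350^\circ$&$+$&$-0.992$&$-0.792$&$-0.487$&$-0.383$&$4.44$&$1.54$&$\sD\sL\sU\sR$&$\sD\sL\sU\sR$&0&2
\end{tabular}
\caption{Evaluation of $N=N_1+\mathcal A(\gamma_2^+)+\mathcal A(\gamma_2^-)$ for $(w,v)=(2,\frac12)$. The ratios of the expressions~\eqref{entries} are rounded to three digits. Only their signs and the order within each pair are used.}
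\label{tab}
\end{table}

\end{document}
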